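# Population-independent tests of transient non-Gaussian noise in gravitational-wave detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Transient noise artefacts, or glitches, limit the confidence with which gravitational-wave candidates can be identified. Candidates can be compared with a population model fitted to known glitches, but the outcome is only as reliable as the fit. We construct a test that needs no glitch population. Instead of projecting glitches into the space of signals, we project the signal population into a space of glitch waveforms. For additive glitches in Gaussian noise of known spectrum, we prove that the resulting Bayes factor exceeds $1/p$ with probability at most $p$ for every glitch in that space, however loud or quiet. We also bound the false-alarm probability for glitches outside it. For loud signals, the test attains the largest detection probability compatible with this guarantee. In that limit, it also matches any test that knows the true glitch population, provided the population covers the waveform space. We give the attainable significance in closed form for constant-phase glitches of arbitrary spectrum, which include the antiglitch model of Blips and Tomtes. The results are analytic and have not yet been applied to detector data.

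## I. Introduction

The LIGO, Virgo and KAGRA detectors now observe compact binary mergers routinely. Their noise is approximately Gaussian over short intervals, but it is interrupted by *glitches*. Some glitches resemble signals, so the significance of a candidate depends on how readily a glitch could have produced it.

Ashton et al. [1] addressed this by analysing Blip, Tomte, Fast Scattering and Scattered Light glitches with a binary black hole waveform. They fitted population models to the chirp mass, mass ratio and primary spin, and used them to judge whether a candidate is consistent with a glitch class. These models neglect correlations and must be extrapolated below a signal-to-noise ratio (SNR) of 7.5. How much they can improve a search was left open. Heinzel et al. [2] added correlations and inferred the signal and glitch populations jointly.

Other work uses waveforms designed for glitches. Examples are learned bases [3, 4], the antiglitch model [5] and scattering arches [6], and glitch models can now be fitted jointly with signals [4, 7]. Ashton et al. [8] infer an antiglitch population down to low SNR. The population remains a source of systematic error: in their study of one candidate, the amplitude distribution had to be fixed by hand. A Bayes factor built from a fitted population bounds false alarms on average over that population, but not for a different one.

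Several methods avoid a parametric fit. Tailored $\chi^2$ statistics project the data onto glitch subspaces [9]. Time-reversed templates [10] and negative chirp times [11] exploit the time asymmetry of signals. Conformal prediction calibrates a search against a representative training set [12]. All of these rely on an empirical background or training sample.

In this work, we remove the glitch population from the test and determine what this costs. Our tools come from the theory of e-values. An optimal e-value is, under regularity conditions, a Bayes factor with a least favourable prior [13]. For a single glitch subspace, our statistic is a conditional e-variable of the kind studied by Hao and Grünwald [14]. Minimising over the components of a null hypothesis is also standard [15]. Our contribution is an explicit statistic for the continuous families of subspaces that describe glitches, together with bounds on its sensitivity and its asymptotic optimality.

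Section II defines the statistic and Sec. III proves its properties. Section IV compares it with fitted population models, and Sec. V discusses its limitations.

## II. Methodology

We write a segment of whitened data as $d=s+n\in\mathbb R^D$. Here $s$ is a signal or glitch, and $n$ is standard normal noise independent of $s$. The Euclidean inner product is then the usual noise-weighted one, and $\|s\|$ is the optimal SNR. Relative to Gaussian noise, the likelihood and signal evidence are

$$
\mathcal L(d|s)=e^{\langle d,s\rangle-\|s\|^2/2},\qquad 
\mathcal Z=\int \mathcal L(d|h_\theta)\,\pi(\theta)\,d\theta ,\tag{1}
$$

where $h_\theta$ is any signal model and $\pi$ is a normalised prior. We write $\mathbb E_s$ and $\Pr_s$ for data containing $s$, and $\mathbb E_\pi$ for a signal drawn from the prior. Thus $\mathbb E_s[X]=\mathbb E_0[\mathcal L(d|s)X]$ and $\mathbb E_\pi[X]=\mathbb E_0[\mathcal ZX]$.

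A *glitch class* is a union $\mathcal G=\bigcup_\lambda V_\lambda$ of linear subspaces. The label $\lambda$ ranges over a compact metric space, and the orthogonal projector $P_\lambda$ onto $V_\lambda$ is continuous in $\lambda$. With $Q_\lambda=I-P_\lambda$, the *residual SNR* of a transient is its distance from the class,

$$
\rho_\perp(s)=\min_\lambda\|Q_\lambda s\| .\tag{2}
$$

We have three examples in mind.

**G1: A parametric model.** Here $\lambda$ contains the nonlinear parameters, while the free amplitudes and phases span $V_\lambda$. This covers the antiglitch model and scattering arches.

**G2: A learned basis.** Here $V_\lambda$ is the span of the basis, shifted to time $\lambda$.

**G3: Constant-phase glitches.** Represent a segment of duration $T$ by $N$ complex amplitudes at consecutive positive frequencies $f_j=j/T$, with $\langle a,b\rangle=\mathrm{Re}\sum_j a_j^*b_j$. For a real subspace $\mathcal S\subseteq\mathbb R^N$ of spectra, set

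$$
V_{t,\phi}=\left\{\big(a_je^{i(\phi-2\pi f_jt)}\big)_j: a\in\mathcal S\right\}.\tag{3}
$$

The choice $\mathcal S=\mathbb R^N$ leaves the spectrum unrestricted.

For a network, $V_\lambda$ is the direct sum of one subspace per detector, each with its own label.

For each $\lambda$, consider the artificial glitch population obtained by projecting every signal onto $V_\lambda$. Our statistic compares the signal evidence with the largest of the resulting glitch evidences:

$$
\mathcal Z_\lambda=\int\mathcal L(d|P_\lambda h_\theta)\,\pi(\theta)\,d\theta,
\qquad
\boxed{\ \mathcal B=\frac{\mathcal Z}{\max_\lambda \mathcal Z_\lambda}\ }.\tag{4}
$$

Evaluating it requires one additional inference run, with waveform $P_\lambda h_\theta$ and any positive sampling prior $w(\lambda)$. That run gives

$$
\bar{\mathcal Z}=\int \mathcal Z_\lambda\, w(\lambda)\,d\lambda,\qquad
\Omega=\max_\lambda\frac{p(\lambda|d)}{w(\lambda)},\qquad
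\mathcal B=\frac{\mathcal Z}{\Omega\,\bar{\mathcal Z}} ,\tag{5}
$$

because $p(\lambda|d)=w(\lambda)\mathcal Z_\lambda/\bar{\mathcal Z}$. The result does not depend on $w$.

We call a statistic $X\ge0$ *calibrated* if $\mathbb E_g[X]\le1$ for every $g\in\mathcal G$. This is the defining property of an e-value.

Let $\Phi$ be the standard normal distribution function and $z_p=\Phi^{-1}(1-p)$. For two unit-covariance Gaussians, the Neyman–Pearson lemma [16] says that the most powerful region is a half-space. Hence, for any region $R$ of data space,

$$
\Pr\nolimits_g(R)\le p\quad\Longrightarrow\quad \Pr\nolimits_s(R)\le\Phi\big(\|s-g\|-z_p\big).\tag{6}
$$

Take $g$ to be the glitch closest to $s$. Any test with false-alarm probability at most $p$ throughout $\mathcal G$ then obeys

$$
\Pr\nolimits_s(R)\le\Phi\big(\rho_\perp(s)-z_p\big).\tag{7}
$$

This ceiling applies even to a test that is told the true signal waveform.

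## III. Results

### A. False alarms

**Theorem 1.** *The statistic $\mathcal B$ is calibrated. For any transient $g\in\mathbb R^D$ and any $0<p<1$,*

$$
\Pr\nolimits_g(\mathcal B\ge1/p)\le\Phi\big(\rho_\perp(g)-z_p\big).\tag{8}
$$

*The right-hand side equals $p$ when $g\in\mathcal G$.*

*Proof.* Let $g\in V_\lambda$. Then $Q_\lambda d=Q_\lambda n$ is independent of $P_\lambda d$. The likelihood factorises as

$$
\mathcal L(d|h_\theta)=\mathcal L(P_\lambda d|P_\lambda h_\theta)\,\mathcal L(Q_\lambda d|Q_\lambda h_\theta),
$$

and the second factor has mean one. Integrating over $\theta$ gives $\mathbb E_g[\mathcal Z\,|\,P_\lambda d]=\mathcal Z_\lambda$. Since $\mathcal Z_\lambda$ depends only on $P_\lambda d$,

$$
\mathbb E_g[\mathcal B]\le \mathbb E_g[\mathcal Z/\mathcal Z_\lambda]=1 .
$$

Markov's inequality gives Eq. (8) on $\mathcal G$, and Eq. (7) extends it to all $g$. ∎

The bound holds for each glitch separately. It therefore holds for every population on $\mathcal G$, whatever its amplitudes, correlations or drift in time. It covers Gaussian noise, since $0\in\mathcal G$. An inaccurate signal model or prior can reduce the sensitivity, but cannot invalidate the bound.

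Suppose we analyse one segment every $\Delta t$, and the glitch content of each lies in $\mathcal G$. The expected false-alarm rate is then at most $p/\Delta t$, whatever the glitch rate. Preselecting candidates can only lower it. For $\Delta t=1\,$s, the threshold $\ln\mathcal B=17.3$, for which $z_p\simeq5.41$, gives at most one false alarm per year.

Equation (8) also quantifies modelling error. A glitch of SNR 10 whose best match with the class is 0.99 has $\rho_\perp\simeq1.41$. It passes this threshold with probability below $4\times10^{-5}$.

Imperfectly modelled glitches of unlimited loudness require a threshold that rises with the power in the data. Suppose $\rho_\perp(g)\le\epsilon\|g\|$. Let $\bar\rho(d)$ be an upper confidence limit on $\|g\|$ that fails with probability at most $\gamma$, obtained for example from the noncentral $\chi^2$ distribution of $\|d\|^2$. The threshold $1/\Phi(-z_p-\epsilon\bar\rho)$ then has false-alarm probability at most $p+\gamma$. Indeed, whenever the limit holds, the threshold is at least $1/\Phi(-z_p-\rho_\perp(g))$, and Eq. (8) applies.

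### B. Sensitivity at finite SNR

We next bound how much better any other calibrated statistic can be.

**Theorem 2.** *Every calibrated $X$ satisfies*

$$
\mathbb E_\pi\!\left[\frac{X}{\Omega\mathcal B}\right]\le1 .\tag{9}
$$

*For class G3, take $w$ uniform and suppose $\|h_\theta\|\le\rho_{\rm m}$ throughout the prior. Then, for all data,*

$$
\Omega\le7N(2+\Xi),\qquad \Xi=\rho_{\rm m}\,(2\|d\|+\rho_{\rm m}).\tag{10}
$$

*Proof.* By Eq. (5), the left-hand side of Eq. (9) is

$$
\mathbb E_0[X\bar{\mathcal Z}]=\iint \mathbb E_{P_\lambda h_\theta}[X]\,\pi(\theta)w(\lambda)\,d\theta\, d\lambda\le1 .
$$

For G3, the label lies on the torus $0\le t<T$, $0\le\phi<\pi$. Move away from the maximum of $\mathcal Z_\lambda$ by $\tau(\delta t,\delta\phi)$. The projector becomes $P(\tau)=e^{\tau M}Pe^{-\tau M}$, where $M$ multiplies bin $j$ by $i(\delta\phi-2\pi f_j\delta t)$. If $f_c$ is the centre of the band, then

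$$
\|M\|\le\eta\equiv|\delta\phi-2\pi f_c\delta t|+\pi N|\delta t|/T .
$$

Since $\|P-I/2\|=1/2$, we have $\|P''\|=\|[M,[M,P-I/2]]\|\le2\eta^2$. The log-likelihood $\ell=\langle d-h_\theta/2,P(\tau)h_\theta\rangle$ therefore obeys $|\ell''|\le\Xi\eta^2$.

The second derivative of $\ln\mathcal Z_\lambda$ is the posterior mean of $\ell''$ plus the posterior variance of $\ell'$, so it is at least $-\Xi\eta^2$. The first derivative vanishes at the maximum. At $\tau=1$, the evidence has thus fallen by at most a factor $e^{\Xi\eta^2/2}$.

This factor is below $e$ in the region $\eta^2\le2/(2+\Xi)$. As $\eta\le1$ there, the region does not overlap itself on the torus, and it covers a fraction $4/[\pi^2N(2+\Xi)]$ of it. Hence $\Omega\le e\pi^2N(2+\Xi)/4$, which implies Eq. (10). ∎

Equation (9) says that a competitor exceeds $x\Omega\mathcal B$ for at most a fraction $1/x$ of signals. By Jensen's inequality, its mean advantage in log evidence is at most $\mathbb E_\pi[\ln\Omega]$. For a single subspace, $\Omega=1$ and $\mathcal B$ is exactly optimal in this sense.

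For G3, the loss is at most logarithmic in $N$, although the glitch may have $N$ free amplitudes. With $N=4000$, $\rho_{\rm m}=50$ and $\|d\|=100$, Eq. (10) gives $\ln\Omega<20$. This is a worst-case bound, and the analysis itself returns $\Omega$ for each candidate.

### C. Sensitivity to loud signals

Write $h_\theta=Au_\theta$ and let $A\to\infty$ at fixed prior, as when the detector noise is lowered. The true signal is $h=Au$ with $u=u_{\theta_0}$, and $\rho_\perp=\rho_\perp(h)\propto A$. We use three conditions.

1. The parameter $\theta$ ranges over a compact subset of $\mathbb R^k$ with $\theta_0$ in its interior. The prior density is bounded, and is continuous and positive at $\theta_0$. The waveform $u_\theta$ is continuous, and has Jacobian $U$ at $\theta_0$.
2. The residual $\|Q_\lambda u\|$ has a positive minimum at a unique label $\lambda_0$, where labels of the same subspace are identified. We write $P_0$ and $Q_0$ for the projectors there.
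3. Near $\lambda_0$, the label is a Euclidean coordinate, $P_\lambda$ is twice continuously differentiable, and the Hessian $H$ of $\frac12\|Q_\lambda u\|^2$ at $\lambda_0$ is positive definite. Also, $P_0U$ has rank $k$, and $P_0u_\theta=P_0u$ only at $\theta_0$.

Under condition 3, define the Fisher matrices $\Gamma=U^{\mathsf T}U$ and $\Gamma_P=U^{\mathsf T}P_0U$. Also define $K_{ab}=\langle\partial_aP_\lambda u,\partial_bP_\lambda u\rangle$, with derivatives taken at $\lambda_0$.

**Theorem 3.** *(a) Under conditions 1 and 2, the test attains the ceiling of Eq. (7) at all thresholds:*

$$
\sup_{0<p<1}\big|\Pr\nolimits_h(\mathcal B\ge1/p)-\Phi(\rho_\perp-z_p)\big|\to0 .\tag{11}
$$

*(b) Every calibrated $X$ has $\mathbb E_h[\ln X]\le\rho_\perp^2/2$. Under conditions 1–3, $\mathcal B$ falls short only by a constant:*

$$
\mathbb E_h[\ln\mathcal B]=\frac{\rho_\perp^2}{2}-\frac12\ln\frac{\det\Gamma}{\det\Gamma_P}-\frac12\mathrm{tr}\,(H^{-1}K)+o(1).\tag{12}
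$$

*Proof.* Put $\Delta=u_\theta-u$. For an orthogonal projector $P$, define

$$
J(P)=\int e^{A\langle n,P\Delta\rangle-A^2\|P\Delta\|^2/2}\,\pi(\theta)\,d\theta,\qquad
F(\lambda)=\tfrac12A^2\|Q_\lambda u\|^2+A\langle n,Q_\lambda u\rangle .
$$

Expanding the squared norm of $d-P_\lambda h_\theta=n+AQ_\lambda u-AP_\lambda\Delta$ gives the exact identity

$$
\ln\mathcal B=\min_\lambda\big[F(\lambda)+\ln J(I)-\ln J(P_\lambda)\big].\tag{13}
$$

Note that $F(\lambda_0)=\rho_\perp^2/2+\rho_\perp\zeta$, where $\zeta=\langle n,Q_0u\rangle/\|Q_0u\|$ is standard normal.

Let $\nu=1+\|n\|^2$. Below, $c$ and $C$ are positive constants that may change between lines but do not depend on $A$, $n$ or $\lambda$. Condition 1 gives $\|\Delta\|\le C|\theta-\theta_0|$. For large $A$ and all $P$,

$$
-k\ln A-C\nu\le\ln J(P)\le\|n\|^2/2 .\tag{14}
$$

The lower bound follows by keeping only $|\theta-\theta_0|\le1/A$, and the upper bound by completing the square.

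*Part (a).* Fix $n$. Let $\lambda_1$ minimise $F$, and let $\lambda_2$ attain the minimum in Eq. (13). By Eq. (14), both satisfy $F(\lambda_i)\le F(\lambda_0)+O(\ln A)$. Dividing by $A^2$ and using condition 2 and compactness shows that $\lambda_1,\lambda_2\to\lambda_0$. Therefore

$$
0\ge F(\lambda_1)-F(\lambda_0)\ge A\langle n,(Q_{\lambda_1}-Q_0)u\rangle=o(A).
$$

It follows that $\ln\mathcal B=\rho_\perp^2/2+\rho_\perp\zeta+o(A)$, and so

$$
\sqrt{2\max(\ln\mathcal B,0)}-\rho_\perp\to\zeta .
$$

Convergence to a continuous distribution function is uniform. With $y_p=\sqrt{2\ln(1/p)}$, the detection probability is thus $\Phi(\rho_\perp-y_p)+o(1)$, uniformly in $p$. The Gaussian tail formula gives $y_p-z_p\to0$ as $p\to0$. For $p$ bounded away from zero, both $\Phi(\rho_\perp-y_p)$ and $\Phi(\rho_\perp-z_p)$ tend to one. This proves Eq. (11).

*Part (b).* Since $e^{F(\lambda_0)}=\mathcal L(d|h)/\mathcal L(d|P_0h)$, a calibrated $X$ satisfies

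$$
\mathbb E_h[Xe^{-F(\lambda_0)}]=\mathbb E_{P_0h}[X]\le1 .
$$

Jensen's inequality gives the first claim.

Condition 3 and compactness give $\|P_0\Delta\|\ge c|\theta-\theta_0|$ for all $\theta$. A bound of the same form then holds for $P=I$, and for $P=P_\lambda$ with $\lambda$ in a small neighbourhood $\mathcal U$ of $\lambda_0$. Substitute $\theta=\theta_0+y/A$. For these projectors, the integrand of $A^kJ(P)$ is at most $Ce^{\|n\|^2-c|y|^2}$. Together with Eq. (14), this gives

$$
|\ln J(P)+k\ln A|\le C\nu .\tag{15}
$$

By dominated convergence, for $i=1,2$,

$$
A^kJ(P_{\lambda_i})\to\pi(\theta_0)\,(2\pi)^{k/2}(\det\Gamma_P)^{-1/2}e^{\chi_P^2/2},
$$

where $\chi_P$ is the length of the projection of $n$ onto the range of $P_0U$. The limit of $A^kJ(I)$ has the same form, with $\Gamma$ and the corresponding length $\chi$ for the range of $U$. Both $\chi^2$ and $\chi_P^2$ have mean $k$.

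After shrinking $\mathcal U$ if necessary, we have on it

$$
F(\lambda)-F(\lambda_0)\ge cA^2|\lambda-\lambda_0|^2-CA\|n\|\,|\lambda-\lambda_0|\ge-C\nu .\tag{16}
$$

Hence $A|\lambda_1-\lambda_0|$ stays bounded. Uniformly for bounded $y$,

$$
F(\lambda_0+y/A)-F(\lambda_0)\to\tfrac12y^{\mathsf T}Hy+b^{\mathsf T}y,\qquad b_a=\langle n,\partial_aQ_\lambda u\rangle ,
$$

and $b$ has covariance $K$. The minimum of $F(\lambda)-\ln J(P_\lambda)$ lies between $F(\lambda_1)-\ln J(P_{\lambda_2})$ and $F(\lambda_1)-\ln J(P_{\lambda_1})$. Combining these facts,

$$
\ln\mathcal B-F(\lambda_0)\to\frac{\chi^2-\chi_P^2}{2}-\frac12\ln\frac{\det\Gamma}{\det\Gamma_P}-\frac12b^{\mathsf T}H^{-1}b .\tag{17}
$$

It remains to average over $n$. Outside $\mathcal U$, we have $F(\lambda)-F(\lambda_0)\ge cA^2-C\nu$, which absorbs the $k\ln A$ in Eq. (14). Inside $\mathcal U$, Eqs. (15) and (16) apply. The left-hand side of Eq. (17) is therefore at least $-C\nu$. Choosing $\lambda=\lambda_0$ in Eq. (13) shows that it is at most $C\nu$. Dominated convergence gives Eq. (12). ∎

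The signal prior cancels from Eq. (12), and there is no Occam penalty growing with SNR. The dimension of the glitch subspace does not appear either.

By contrast, universal inference [17] obtains calibration by dividing $\mathcal Z$ by the maximum glitch likelihood. That statistic never exceeds $\mathcal B$. It replaces $J(P_\lambda)$ in Eq. (13) by $e^{\|P_\lambda n\|^2/2}$. Since $J(I)$ has mean one, its mean logarithm is at most $(\rho_\perp^2-\dim V_{\lambda_0})/2$. For an unrestricted spectrum with $N=4000$, this is negative unless $\rho_\perp>63$.

### D. Blip and Tomte glitches

Bondarescu et al. [5] find that most Blips and Tomtes are well fitted by a constant phase and a log-normal spectrum. Class G3 keeps the first property and drops the second.

Let $e^{(m)}$ be an orthonormal basis of $\mathcal S$, and put $c_m(t)=\sum_je^{(m)}_jh_je^{2\pi if_jt}$. Then

$$
\|P_{t,\phi}h\|^2=\sum_m\big(\mathrm{Re}\,e^{-i\phi}c_m\big)^2
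=\frac12\sum_m|c_m|^2+\frac12\mathrm{Re}\Big(e^{-2i\phi}\sum_mc_m^2\Big).
$$

Maximising over $\phi$ and $t$, with $\rho=\|h\|$, gives

$$
\rho_\perp^2=\rho^2-\frac12\max_t\Big(\sum_m|c_m|^2+\Big|\sum_mc_m^2\Big|\Big).\tag{18}
$$

For an unrestricted spectrum, this becomes

$$
\rho_\perp=\rho\sqrt{\frac{1-\mu}{2}},\qquad
\mu=\frac1{\rho^2}\max_t\Big|\sum_jh_j^2e^{4\pi if_jt}\Big| .\tag{19}
$$

Here $\mu$ is the match between the signal and its own time reverse. A single match calculation thus determines the ceiling of Eq. (7) against all constant-phase glitches.

As an example, take the whitened chirp $h(f)\propto\exp(-x^2/4\sigma_f^2+i\beta x^2/2)$, with $x=f-f_0$. In the continuum limit, neglecting the band edges, the Gaussian integral gives

$$
\mu=(1+4\beta^2\sigma_f^4)^{-1/4}=(4\pi\sigma_t\sigma_f)^{-1/2},
$$

where $\sigma_t$ is the root-mean-square duration. The chirps that are hardest to distinguish from glitches are those close to the minimum time–bandwidth product.

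At $z_p=5.41$, no test valid for this whole class can detect a signal half of the time unless $\rho\ge5.41\sqrt{2/(1-\mu)}$. This requires SNRs of about 7.7, 10.8 and 24 for $\mu=0$, 0.5 and 0.9. Restricting $\mathcal S$ to smooth spectra can lower these values, through Eq. (18).

## IV. Comparison with fitted population models

**Glitches projected into signal space.** References [1, 2] use the same waveform for signals and glitches. In a single detector, the corresponding Bayes factor is

$$
\mathcal B_{\rm proj}=\frac{\int\mathcal L(d|h_\theta)\,\pi(\theta)\,d\theta}{\int\mathcal L(d|h_\theta)\,\pi_G(\theta)\,d\theta},
$$

where $\pi_G$ is the glitch population. Scale any transient with $A$, as in Sec. III C, and suppose it has a unique interior best fit $\theta_*$. Outside any neighbourhood of $\theta_*$, the likelihood is exponentially suppressed. For continuous densities with $\pi_G(\theta_*)>0$, it follows that

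$$
\mathcal B_{\rm proj}\to\pi(\theta_*)/\pi_G(\theta_*) .
$$

The evidence saturates, and a glitch receives the same limiting value as the signal that best fits it. Our statistic separates the two: $\ln\mathcal B$ grows as $\rho_\perp^2/2$ for the signal, while Theorem 1 holds for the glitch.

**Populations of glitch waveforms.** Bayes factors built on dedicated glitch waveforms need not saturate, but they are generally not calibrated. Consider a single subspace, and let $X=\mathcal Z/\mathcal Z_G$, where $\mathcal Z_G$ is the evidence for any population on it. Theorem 1 gives $\mathbb E_\pi[\mathcal B/X]=\mathbb E_0[\mathcal Z_G\mathcal B]\le1$. If $X$ is calibrated, Theorem 2 gives $\mathbb E_\pi[X/\mathcal B]\le1$. Since $x+1/x>2$ unless $x=1$, we must have $X=\mathcal B$ almost surely. This is an instance of the uniqueness principle of Ref. [13].

**An exactly known population.** One could instead control false alarms only on average over the true glitch population. The next result bounds the gain, and so limits what any improved population fit can achieve.

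**Theorem 4.** *Suppose a fraction $\omega>0$ of a glitch population satisfies $\|h-g\|^2\le\rho_\perp^2+1$. Any test whose population-averaged false-alarm probability is at most $p<\omega$ detects $h$ with probability at most*

$$
\Phi\Big(\sqrt{\rho_\perp^2+1}-z_{p/\omega}\Big).\tag{20}
$$

*If conditions 1 and 2 hold and $\ln(1/\omega)=o(A)$, the advantage of any such test over $\mathcal B\ge1/p$ tends to zero, uniformly in $0<p<1$.*

*Proof.* The mean false-alarm probability within the stated subset is at most $p/\omega$. Some glitch in the subset therefore has false-alarm probability at most $p/\omega$, and Eq. (6) gives Eq. (20).

If $y_p\le\rho_\perp/2$, our detection probability tends to one. Otherwise, $p/\omega\to0$ and

$$
0\le y_p-y_{p/\omega}\le\frac{2\ln(1/\omega)}{y_p}\to0 .
$$

Then $z_p-z_{p/\omega}\to0$, so Eq. (20) differs from $\Phi(\rho_\perp-z_p)$ by $o(1)$. Equation (11) completes the proof. ∎

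The condition on $\omega$ holds for a smooth $m$-parameter population, scaled with $A$, whose density is continuous and positive around the closest glitch. The squared distance is stationary there, so a parameter ball of radius $c/A$ lies in the subset and $\omega\ge cA^{-m}$. At moderate SNR, or when the population avoids that part of the class, a correct population can still give a substantial gain.

**Stability of the published fits.** Finally, we give a diagnostic which suggests that the dependence on fitting choices matters in practice. Reference [1] models the primary spin $a$ by the density $(\alpha+1)a^\alpha$, with a zero-mean normal prior of width $\sigma=5$ on $\alpha$.

Suppose each glitch simply pushes the fit towards $a=1$, with a likelihood proportional to $a^{\kappa_i}$ for some $\kappa_i>0$. Its contribution to the population log-likelihood is $\ell_i=\ln[(\alpha+1)/(\alpha+1+\kappa_i)]$, for which

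$$
\ell_i'>0,\qquad -\ell_i''=\ell_i'\left(\frac1{\alpha+1}+\frac1{\alpha+1+\kappa_i}\right).
$$

The likelihood has no finite maximum. The posterior mode is set by the prior, through $\sum_i\ell_i'=\hat\alpha/\sigma^2$. For equal $\kappa_i$, it eventually grows as the cube root of the number of glitches.

With $r=\hat\alpha/(\hat\alpha+1)$, the curvature of the negative log posterior at the mode lies between $(1+r)/\sigma^2$ and $(1+2r)/\sigma^2$. In a Gaussian approximation with $\hat\alpha\ge21$, the 90% interval then has a width between 9.5 and 11.8, whatever the sample size or the $\kappa_i$. The values tabulated in Ref. [1] are:

| Class | Hanford $\alpha$ | Livingston $\alpha$ |
|---|---|---|
| Blip | $58^{+4}_{-5}$ | $60^{+5}_{-4}$ |
| Scattered Light | $29^{+5}_{-5}$ | $27^{+6}_{-5}$ |
| Fast Scattering | $11^{+3}_{-2}$ | $21^{+6}_{-4}$ |
| Tomte | $5.3^{+0.4}_{-0.4}$ | $6.9^{+0.6}_{-0.6}$ |

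All five entries with $\alpha\ge21$ have the predicted width to within rounding, although their sample sizes differ by up to a factor of ten. This suggests, but does not prove, that those five indices reflect the prior and sample size rather than a stable property of the glitches.

## V. Discussion and Conclusion

We have constructed a test of whether a candidate is consistent with a glitch class, without fitting a glitch population. Its false-alarm bound holds at every SNR and for every population in the class, so it requires no extrapolation of a population from loud to quiet glitches. Under the conditions of Theorems 3 and 4, its detection probability for loud signals cannot be improved by another test with this guarantee, or by knowledge of the true population.

The guarantee assumes additive glitches, Gaussian background noise of known spectrum, and accurately computed evidences. Segments containing several glitches require a class that includes their sums. Where real glitches depart from the class, the departure must be measured before Eq. (8) can be used.

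The sharp optimality statements are asymptotic, and we have not checked conditions 2 and 3 for a particular waveform approximant. Near threshold, only the weaker bound of Theorem 2 applies. For a network, $\mathcal B$ guards against simultaneous glitches in all detectors and takes no credit for their rarity, so it complements time-shifted backgrounds.

These results suggest a different use for glitch catalogues: finding the smallest family of subspaces that contains the glitches, and measuring the residuals. Applying Eq. (4) with such a family to GW190403_051519 and GW190929_012149, which Ref. [1] found consistent with Tomtes, is a natural next step. We make no claim here about either event.
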